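\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\mathsf{e}}
\newcommand{\qu}{\mathsf{q}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Second- and Third-Order Asymptotics of Sequential Composite Hypothesis Testing with Arbitrary Compact Uncertainty Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sequential binary hypothesis testing when each hypothesis is a set of distributions and the test must stop by time $n$ with probability greater than $1-\epsilon$. Pan, Li, and Tan found the second-order error exponents for a simple null hypothesis, a finite alphabet, and a convex set of alternatives satisfying smoothness conditions. We first obtain the second-order exponents for general alphabets and two compact parameter sets, under a Lipschitz condition and second-moment conditions. We then determine both optimal error probabilities up to constant factors for any two disjoint compact subsets of an exponential family, which covers all finite alphabets. When the null hypothesis is simple, the answer is explicit. The main technical step is to show that the distribution of the maximum likelihood estimator at a suitable random point is a least favourable prior up to a constant factor. In the setting of Pan, Li, and Tan, the $o(\sqrt n)$ remainder turns out to be $\frac12\log n+O(1)$. For non-convex sets, the coefficient of $\log n$ depends on the dimension of the set of closest alternatives.
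\end{abstract}

\section{Introduction}
A sequential test may keep sampling until the data are conclusive, but it is often expected to finish by a deadline. In this paper the deadline takes the form of a probabilistic constraint: whichever distribution generates the i.i.d.\ observations, the probability that more than $n$ of them are used must be less than $\epsilon\in(0,1)$. Each hypothesis is a set of distributions, and errors are measured in the worst case over these sets. We ask how small the two error probabilities can be as $n$ grows.

\subsection{Related works}
Under constraints on the expected sample size, Wald and Wolfowitz~\cite{WW} proved that the sequential probability ratio test is optimal for simple hypotheses. Li, Liu, and Ying~\cite{LLY} proved that its generalized version is first-order optimal for composite hypotheses. Probabilistic constraints were studied by Lalitha and Javidi~\cite{LJ}, whose tests run in two phases, and by Li and Tan~\cite{LT}, who found the second-order terms for simple hypotheses.

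The closest work is that of Pan, Li, and Tan~\cite{PLT}. For a simple null $p_0$ and a set $\Gamma$ of alternatives, they showed that the optimal type-I and type-II error probabilities $\err_0$ and $\err_1$ satisfy
\begin{equation}\label{eq:PLT}
\begin{aligned}
-\log\err_0&=nD(p_{\gamma^*}\|p_0)+\sqrt{nV(p_{\gamma^*}\|p_0)}\,\Phi^{-1}(\epsilon)+o(\sqrt n),\\
-\log\err_1&=nD(p_0\|p_{\gamma'})+\sqrt{nV(p_0\|p_{\gamma'})}\,\Phi^{-1}(\epsilon)+o(\sqrt n).
\end{aligned}
\end{equation}
Here $\gamma^*$ and $\gamma'$ minimize the respective relative entropies, $V(p\|q)=\mathrm{Var}_p[\log(p/q)]$, and $\Phi$ is the standard Gaussian distribution function. They assume that the alphabet is finite, that $\Gamma$ is a compact convex subset of the open simplex whose boundary is smooth near $\gamma'$, and that a certain Jacobian is nonsingular.

In fixed-length testing, the expansion with third-order term $\frac12\log n+O(1)$ for simple hypotheses goes back to Strassen~\cite{Strassen}. Huang and Moulin~\cite{HM} and Chen, Effros, and Kostina~\cite{CEK} reached the same precision for a simple null against \emph{finitely many} alternatives. Tomamichel and Hayashi~\cite{TH} obtained Gaussian second-order terms for certain structured alternatives. Moulin and Johnstone~\cite{MJ} and Harsha, Ravi, and Koch~\cite{HRK} analyzed particular tests that do not use the alternative. Recently, Vera-Sig\"uenza and Esposito~\cite{VE} treated two compact convex classes on a finite alphabet. They obtain the polynomial prefactor when the type-I error decays exponentially, and the exponent when it is fixed. Without some regularity, even the first-order exponent can be smaller than the minimum relative entropy; see Mosonyi, Szil\'agyi, and Weiner~\cite{MSW} and Degenne and Serr\'e~\cite{DS}.

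Our proofs draw on several known ideas. The two-phase test is in the spirit of~\cite{LJ}. The limit law in Section~\ref{sec:second} is of the type found by Shapiro~\cite{Shapiro} for optimal values of stochastic programs. Quantization at scale $n^{-1/2}$ was used by Iri and Kosut~\cite{IK} to find third-order terms in universal source coding. Lemma~\ref{lem:mid} is an approximate form, for an explicit prior, of the inequality that characterizes the reverse information projection~\cite{LRR}. Its midpoint argument was suggested by the use of Macbeath regions in convex geometry~\cite{BL}.

\subsection{Main contributions}
\begin{itemize}
\item First, we find the second-order region for general alphabets, with both hypotheses composite and with no assumption of convexity, differentiability, or uniqueness of minimizers (Theorem~\ref{thm:second}). The second-order terms are quantiles of maxima of Gaussian processes. The second line of~\eqref{eq:PLT} can fail for non-convex sets.
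\item Second, for any two disjoint compact subsets of an exponential family, we determine both optimal error probabilities up to constant factors (Theorem~\ref{thm:third}). A single test attains both orders of magnitude.
\item Third, for a simple null we identify a prior that is least favourable up to a constant factor for every compact set of alternatives (Theorem~\ref{thm:prior}). This makes both formulas explicit. It follows that both remainders in~\eqref{eq:PLT} equal $\frac12\log n+O(1)$ for every compact convex $\Gamma$ in the open simplex. If the closest alternatives form a $k$-dimensional manifold with quadratic growth around it, the type-II coefficient is $\frac12+\frac k4$ (Corollary~\ref{cor:log}).
\end{itemize}
All of these results also hold for fixed-length minimax testing. We do not identify the constant factors, and outside exponential families we obtain only the second-order term. When both hypotheses are composite, the formula of Theorem~\ref{thm:third} retains a supremum over priors, which we evaluate only in a regular case.

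\subsection{Paper Outline}
Section~\ref{sec:form} states the problem and reduces it to two fixed-length problems. Section~\ref{sec:second} treats the second-order asymptotics, and Section~\ref{sec:third} the asymptotics up to constant factors. Two technical lemmas and Corollary~\ref{cor:log} are proved in the appendix.

\section{Problem Formulation}\label{sec:form}
Let $X_1,X_2,\ldots$ be i.i.d.\ on a measurable space $\calX$, with density $p$ with respect to a base measure $\mu$. We test
\[
H_0:p\in\{p_\gamma:\gamma\in\Gamma_0\}\quad\text{against}\quad H_1:p\in\{p_\gamma:\gamma\in\Gamma_1\},
\]
where $\Gamma_0,\Gamma_1\subset\bbR^m$ and all densities are positive. We write $P_\gamma$ and $\bbE_\gamma$ for the law of the observations and the expectation when $p=p_\gamma$. In~\cite{PLT}, $\Gamma_0$ is a single point. Logarithms are natural and $|\cdot|$ is the Euclidean norm.

A test $(\delta,\tau)$ consists of a stopping time $\tau$, almost surely finite under each $P_\gamma$, and a decision $\delta\in\{0,1\}$ determined by the observations up to time $\tau$. Its error probabilities are
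\[
\err_i:=\sup_{\gamma\in\Gamma_i}P_\gamma(\delta\ne i),\qquad i=0,1.
\]
Fix $\epsilon\in(0,1)$. We call the test an \emph{$(n,\epsilon)$-test} if $\sup_{\gamma\in\Gamma_0\cup\Gamma_1}P_\gamma(\tau>n)<\epsilon$. The corresponding fixed-length quantities are
\[
B_{i,n}(\epsilon):=\inf\Big\{\sup_{\gamma\in\Gamma_i}P_\gamma(A):\ A\subset\calX^n\text{ measurable},\ \inf_{\theta\in\Gamma_{1-i}}P_\theta(A)>1-\epsilon\Big\}.
\]

\begin{lemma}\label{lem:red}
(i) Suppose that there are fixed-length tests with arbitrarily small $\err_0$ and $\err_1$. Then for all $n$ and $\eta>0$, some $(n,\epsilon)$-test has $\err_i\le B_{i,n}(\epsilon)+\eta$ for both $i=0,1$.

(ii) Every $(n,\epsilon)$-test has $\err_i\ge B_{i,n}(\epsilon+\err_{1-i})$ for $i=0,1$.
\end{lemma}
\begin{IEEEproof}
(i) Let $A_{1-i}$ be feasible for $B_{i,n}(\epsilon)$ and within $\eta/2$ of the infimum. At time $n$, decide $0$ if $X^n\in A_0$ and decide $1$ if $X^n\in A_1\setminus A_0$. Otherwise apply to fresh observations a fixed-length test whose errors are at most $\eta/2$.

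(ii) The set $\{\tau\le n,\ \delta=1-i\}$ is feasible for $B_{i,n}(\epsilon+\err_{1-i})$, and has probability at most $\err_i$ under $H_i$.
\end{IEEEproof}

For a real random variable $Y$, define the upper quantile
\[
\qu[Y]:=\inf\{y:\bbP(Y>y)\le\epsilon\}.
\]
Then $\bbP(Y\le\qu[Y])\ge1-\epsilon$, and $\bbP(Y>y)>\epsilon$ for $y<\qu[Y]$. If the support of $Y$ is an interval, then also $\bbP(Y\ge y)<\epsilon$ for $y>\qu[Y]$.

\section{Second-order Asymptotics}\label{sec:second}
Let $\xi_{\theta,\gamma}:=\log(p_\gamma/p_\theta)$ and $S_n(\theta,\gamma):=\sum_{j=1}^n\xi_{\theta,\gamma}(X_j)$. We impose the following conditions for $i=0,1$.
\begin{itemize}
\item[(C1)] The set $\Gamma_i$ is nonempty and compact, and $P_\theta\neq P_\gamma$ for $\theta\in\Gamma_{1-i}$ and $\gamma\in\Gamma_i$.
\item[(C2)] There is a measurable $L_i:\calX\to[0,\infty)$ with $\sup_{\theta\in\Gamma_{1-i}}\bbE_\theta[L_i^2]<\infty$ and
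\[
|\log p_\gamma(x)-\log p_{\gamma'}(x)|\le L_i(x)|\gamma-\gamma'|\qquad(\gamma,\gamma'\in\Gamma_i).
\]
\item[(C3)] $\displaystyle\lim_{u\to\infty}\ \sup_{\theta\in\Gamma_{1-i},\,\gamma\in\Gamma_i}\bbE_\theta\big[\xi_{\theta,\gamma}^2\one\{|\xi_{\theta,\gamma}|>u\}\big]=0$.
\end{itemize}
On a finite alphabet, these conditions hold for any two disjoint compact subsets of the open simplex.

By (C2), the densities are pointwise continuous in the parameter, and hence continuous in $L^1(\mu)$ by Scheff\'e's lemma. Together with (C3), this shows that $D(p_\theta\|p_\gamma)$ and $\mathrm{Cov}_\theta(\xi_{\theta,\gamma},\xi_{\theta,\gamma'})$ are jointly continuous in $\theta\in\Gamma_{1-i}$ and $\gamma,\gamma'\in\Gamma_i$. Define
\[
D_i:=\min_{\theta\in\Gamma_{1-i},\,\gamma\in\Gamma_i}D(p_\theta\|p_\gamma)>0,\qquad
\Gamma_i(\theta):=\{\gamma\in\Gamma_i:D(p_\theta\|p_\gamma)=D_i\}.
\]
Let $Z_\theta$ be the centered Gaussian process on $\Gamma_i$ with the above covariance. By (C2) and Dudley's entropy bound, it has continuous paths and $\bbE\max|Z_\theta|$ is bounded in $\theta$. Hence
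\begin{equation}\label{eq:G}
G_i^*:=-\sup_{\theta\in\Gamma_{1-i}:\ \Gamma_i(\theta)\ne\emptyset}\ \qu\Big[\max_{\gamma\in\Gamma_i(\theta)}Z_\theta(\gamma)\Big]
\end{equation}
is finite. A pair $(G_0,G_1)\in\bbR^2$ is \emph{$\epsilon$-achievable} if there are $(n,\epsilon)$-tests, one for each large $n$, such that
\[
G_i\le\liminf_{n\to\infty}\frac{-\log\err_i-nD_i}{\sqrt n},\qquad i=0,1.
\]

\begin{theorem}\label{thm:second}
Under (C1)--(C3), for every $0<\epsilon<1$, the set of $\epsilon$-achievable pairs is
\[
\{(G_0,G_1)\in\bbR^2:\ G_0\le G_0^*,\ G_1\le G_1^*\}.
\]
\end{theorem}

If the pair $(\theta,\gamma)$ attaining $D_i$ is unique, then $G_i^*=\Phi^{-1}(\epsilon)\sqrt{V(p_\theta\|p_\gamma)}$, and we recover~\eqref{eq:PLT}. By symmetry we give the proofs for $i=1$, so that $\theta\in\Gamma_0$ and $\gamma\in\Gamma_1$.

\subsection{Proof of Achievability of Theorem~\ref{thm:second}}
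Let $Z_{n,\theta}(\gamma):=n^{-1/2}(S_n(\theta,\gamma)+nD(p_\theta\|p_\gamma))$. If $\theta_n\to\theta$, then under $P_{\theta_n}$,
\begin{equation}\label{eq:fclt}
Z_{n,\theta_n}\ \text{converges in distribution to}\ Z_\theta\ \text{in}\ C(\Gamma_1).
\end{equation}
Indeed, the finite-dimensional laws converge by (C3) and Lindeberg's theorem. For tightness, note that given the data, the symmetrized process has sub-Gaussian increments for the metric $(\frac1n\sum_jL_1(X_j)^2)^{1/2}|\gamma-\gamma'|$. Symmetrization and the entropy bound \cite[Lemma~2.3.1 and Corollary~2.2.8]{vdVW} then give, uniformly in $n$ and $\theta$,
\[
\bbE_\theta\sup_{|\gamma-\gamma'|\le u}|Z_{n,\theta}(\gamma)-Z_{n,\theta}(\gamma')|\le Cu\sqrt{\log(e/u)},\qquad 0<u\le1.
\]

Fix $g<G_1^*$ and put $t_n:=nD_1+\sqrt n\,g$. We claim that
\begin{equation}\label{eq:unif}
\limsup_{n\to\infty}\ \sup_{\theta\in\Gamma_0}P_\theta\Big(\max_{\gamma\in\Gamma_1}S_n(\theta,\gamma)>-t_n\Big)<\epsilon.
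\end{equation}
Take a subsequence and points $\theta_n\to\theta$ along which the upper limit is attained. The event in~\eqref{eq:unif} is
\[
\max_{\gamma\in\Gamma_1}\Big[Z_{n,\theta_n}(\gamma)-\sqrt n\big(D(p_{\theta_n}\|p_\gamma)-D_1\big)\Big]>-g.
\]
The subtracted term is nonnegative. For $u>0$, it tends to infinity uniformly outside $\Gamma^u:=\{\gamma\in\Gamma_1:D(p_\theta\|p_\gamma)\le D_1+u\}$. By~\eqref{eq:fclt}, the upper limit is at most $\bbP(\max_{\Gamma^u}Z_\theta\ge-g)$, where $\max_\emptyset=-\infty$. As $u\downarrow0$, this decreases to $\bbP(\max_{\Gamma_1(\theta)}Z_\theta\ge-g)$, which is zero if $\Gamma_1(\theta)$ is empty. Otherwise the support of the maximum is an interval, because the support of $Z_\theta$ is a linear space. Since $-g$ exceeds the quantile of the maximum, the probability is less than $\epsilon$. This proves~\eqref{eq:unif}.

Next fix $\eta>0$. Let $N_n\subset\Gamma_0$ be a net of mesh $n^{-1}e^{-2\eta\sqrt n}$ with at most $C(ne^{2\eta\sqrt n})^m$ points, and let
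\[
A:=\bigcup_{\theta\in N_n}\Big\{\max_{\gamma\in\Gamma_1}S_n(\theta,\gamma)\le1-t_n\Big\}.
\]
A change of measure in each term of the union gives $P_\gamma(A)\le|N_n|e^{1-t_n}$ for all $\gamma\in\Gamma_1$.

For any $\theta\in\Gamma_0$, the event $A$ occurs if $\max_\gamma S_n(\theta,\gamma)\le-t_n$ and $L_0(X_j)\le e^{2\eta\sqrt n}$ for all $j\le n$. Taking any fixed $\gamma\in\Gamma_1$, we have by (C2) and (C3), uniformly in $\theta$,
\[
P_\theta\big(L_0>e^{2\eta\sqrt n}\big)\le P_\theta\big(\xi_{\theta,\gamma}<-\eta\sqrt n\big)+e^{\eta\sqrt n}P_\gamma\big(L_0>e^{2\eta\sqrt n}\big)=o(1/n).
\]
With~\eqref{eq:unif}, this gives $\inf_\theta P_\theta(A)>1-\epsilon$ for large $n$. Since $g$ and $\eta$ are arbitrary,
\[
-\log B_{1,n}(\epsilon)\ge nD_1+\sqrt n\,G_1^*-o(\sqrt n).
\]
In particular $B_{1,n}(\epsilon)\to0$ for every $\epsilon$, so the hypothesis of Lemma~\ref{lem:red}(i) holds. Applying that lemma with $\eta=e^{-n^2}$ shows that $(G_0^*,G_1^*)$ is $\epsilon$-achievable.

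\subsection{Proof of the Converse of Theorem~\ref{thm:second}}
Fix $g>G_1^*$ and define $t_n$ as before. By~\eqref{eq:G} and the continuity of paths, there are $\theta\in\Gamma_0$, a finite set $\Gamma'\subset\Gamma_1(\theta)$, and $c>0$ such that $\bbP(\max_{\Gamma'}Z_\theta>-g)>\epsilon+2c$. By the central limit theorem, the event $E:=\{\max_{\gamma\in\Gamma'}S_n(\theta,\gamma)>-t_n\}$ has $P_\theta(E)\ge\epsilon+2c$ for large $n$. If $P_\theta(A)>1-\epsilon-c$, then
\[
\sum_{\gamma\in\Gamma'}P_\gamma(A)\ge\bbE_\theta\Big[\one_{A\cap E}\sum_{\gamma\in\Gamma'}e^{S_n(\theta,\gamma)}\Big]\ge ce^{-t_n}.
\]
Thus $B_{1,n}(\epsilon+c)\ge ce^{-t_n}/|\Gamma'|$. Tests that achieve a pair $(G_0,G_1)$ have $\err_0\to0$, so Lemma~\ref{lem:red}(ii) gives $G_1\le g$. Letting $g\downarrow G_1^*$ completes the proof.

\section{Third-order Asymptotics}\label{sec:third}
We now replace the $o(\sqrt n)$ uncertainty in $\log\err_i$ by $O(1)$.

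\subsection{Other Assumptions and Preliminary Results}
The only assumption in this section is the following.
\begin{itemize}
\item[(C4)] The densities are $p_\gamma(x)=p_{\rm ref}(x)\exp(\langle\gamma,T(x)\rangle-\Lambda(\gamma))$ for $\gamma$ in an open convex set $\Theta\subset\bbR^m$, on which $\Sigma_\gamma:=\nabla^2\Lambda(\gamma)$ is positive definite. The sets $\Gamma_0,\Gamma_1\subset\Theta$ are nonempty, compact, and disjoint.
\end{itemize}
Condition (C4) implies (C1)--(C3), with $L_i=|T|+C$. The open simplex on $d$ symbols is such a family with $m=d-1$, so (C4) covers the setting of~\eqref{eq:PLT}. It also covers Gaussian and other canonical exponential families, for which~\cite{PLT} gives first-order results.

From now on $c$ and $C$ are positive constants that may change from line to line, and $n$ exceeds a threshold. The constants and the threshold depend only on $\epsilon$, the family, and the two sets, unless a further dependence is indicated. We write $\asymp$ for equality up to such constant factors, and $W$ for a standard Gaussian vector in $\bbR^m$. Define
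\[
U_\theta:=(n\Sigma_\theta)^{-1/2}\sum_{j=1}^n\big(T(X_j)-\nabla\Lambda(\theta)\big),\qquad
a_{\theta,\gamma}(w):=\sqrt n\,\big\langle\Sigma_\theta^{1/2}(\gamma-\theta),w\big\rangle-nD(p_\theta\|p_\gamma).
\]
Then $S_n(\theta,\gamma)=a_{\theta,\gamma}(U_\theta)$, and $U_\theta$ has mean zero and identity covariance under $P_\theta$. For $\theta\in\Gamma_{1-i}$ and a prior (probability measure) $\pi$ on $\Gamma_i$, let
\[
F_{\theta,\pi}(w):=\log\int e^{a_{\theta,\gamma}(w)}\pi(\mathrm d\gamma).
\]
Thus $F_{\theta,\pi}(U_\theta)$ is the log-likelihood ratio of the mixture $P_\pi:=\int P_\gamma\,\pi(\mathrm d\gamma)$ to $P_\theta$ on $\calX^n$. Call a function \emph{admissible} if it has the form $F_{\theta,\pi}$, or the form $\max_{\gamma\in\Gamma}a_{\theta,\gamma}$ with $\theta\in\Gamma_{1-i}$ and $\Gamma\subset\Gamma_i$ nonempty and compact.

The first lemma lets us pass from $U_\theta$ to integrals, with no lattice or density assumption on $T$.
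\begin{lemma}\label{lem:local}
Fix $\lambda>0$. Let $f,\bar f\ge0$ be Borel functions with $f(w')\le\bar f(w)$ whenever $|w-w'|\le n^{-1/2}$. Then for all $\theta\in\Gamma_0\cup\Gamma_1$,
\[
\bbE_\theta[f(U_\theta)]\le C\int\bar f(w)e^{-\lambda|w|}\dd w,
\]
where $C$ and the threshold for $n$ also depend on $\lambda$.
\end{lemma}

The second lemma says that the quantile of an admissible function is stable, to within $O(1)$, under quadratic perturbations and Gaussian approximation.
\begin{lemma}\label{lem:quant}
For each $b\ge1$ there are constants $K$ and $C$ such that the following holds for large $n$. Let $F$ be admissible and $s:=\qu[F(W)]$. Let $U$ be either $W$, or $U_\theta$ under $P_\theta$ for some $\theta\in\Gamma_0\cup\Gamma_1$. Then
\begin{align}
\bbP\big(F(U)+b(1+|U|^2)\le s+K\big)&\ge1-\epsilon+2n^{-1/2},\label{eq:qa}\\
\bbP\big(F(U)-b(1+|U|^2)>s-K\big)&\ge\epsilon+2n^{-1/2},\label{eq:qb}\\
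\bbE\big[e^{F(U)}\one\{F(U)\le s+K+1\}\big]&\le Cn^{-1/2}e^{s}.\label{eq:qc}
\end{align}
\end{lemma}
These lemmas are proved in Appendices~\ref{app:local} and~\ref{app:quant}.

\subsection{Definition and Main Results}
Partition $\bbR^m$ into a grid of cubes $Q$ of side $n^{-1/2}$. Summing over the cubes that meet $\Gamma_{1-i}$, define
\begin{equation}\label{eq:beta}
\beta_{i,n}(\pi):=\frac1{\sqrt n}\sum_Q\ \sup_{\theta\in Q\cap\Gamma_{1-i}}\exp\big(\qu[F_{\theta,\pi}(W)]\big),\qquad
\beta_{i,n}:=\sup_\pi\beta_{i,n}(\pi),
\end{equation}
where $\pi$ ranges over the priors on $\Gamma_i$.

\begin{theorem}\label{thm:third}
Under (C4), for every $0<\epsilon<1$ and all large $n$,
\begin{equation}\label{eq:main}
c\beta_{i,n}\le B_{i,n}(\epsilon+n^{-1/2})\le B_{i,n}(\epsilon)\le C\beta_{i,n},\qquad i=0,1.
\end{equation}
Consequently, some $(n,\epsilon)$-test has $\err_0\le C\beta_{0,n}$ and $\err_1\le C\beta_{1,n}$. Conversely, every $(n,\epsilon)$-test with $\err_0,\err_1\le n^{-1/2}$ has $\err_0\ge c\beta_{0,n}$ and $\err_1\ge c\beta_{1,n}$.
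\end{theorem}

The statements on tests follow from~\eqref{eq:main} and Lemma~\ref{lem:red}. Some restriction on the errors is needed in the converse, since a constant decision makes one of them zero.

Now let the null hypothesis be simple. After an affine change of $T$ and of the parameter, we may assume that
\begin{equation}\label{eq:norm}
\Gamma_0=\{0\},\qquad\Lambda(0)=0,\qquad\nabla\Lambda(0)=0,\qquad\Sigma_0=I.
\end{equation}
Then $\Lambda(\gamma)=D(p_0\|p_\gamma)$. Write
\[
a_\gamma(w):=a_{0,\gamma}(w)=\sqrt n\langle\gamma,w\rangle-n\Lambda(\gamma),\qquad\Psi(w):=\max_{\gamma\in\Gamma_1}a_\gamma(w).
\]
Let $\hat\gamma(w)$ be the lexicographically smallest maximizer, so that $\hat\gamma(U_0)$ is a maximum likelihood estimator over $\Gamma_1$. Let $\rho$ be the probability density on $\bbR^m$ proportional to $e^{-|y|}$, and let $\pi_n$ be the law of $\hat\gamma(Y)$ when $Y$ has density $\rho$. Put
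\[
F_n(w):=F_{0,\pi_n}(w)=\log\int e^{a_{\hat\gamma(y)}(w)}\rho(y)\dd y.
\]

\begin{theorem}\label{thm:prior}
Under (C4) and~\eqref{eq:norm},
\begin{align}
\beta_{0,n}&=\frac1{\sqrt n}\sum_Q\ \sup_{\theta\in Q\cap\Gamma_1}\exp\Big(-nD(p_\theta\|p_0)-\sqrt{nV(p_\theta\|p_0)}\,\Phi^{-1}(\epsilon)\Big),\label{eq:b0}\\
\beta_{1,n}&\asymp\frac1{\sqrt n}\exp\big(\qu[F_n(W)]\big).\label{eq:b1}
\end{align}
\end{theorem}

Thus $\pi_n$ is least favourable up to a constant factor, whatever the shape of $\Gamma_1$.

To read off the coefficient of $\log n$, we say that a function $f$ has a \emph{regular minimum of dimension $k$} on a compact set if two conditions hold. Its minimizers form a compact $k$-dimensional $C^2$ submanifold $\calM$ without boundary (a finite set when $k=0$), and $f\ge\min f+c\dist(\cdot,\calM)^2$ on the set.

\begin{corollary}\label{cor:log}
Under (C4), the expansion
\[
-\log\beta_{i,n}=nD_i+\sqrt n\,G_i^*+\kappa_i\log n+O(1)
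\]
holds in each of the following cases.
\begin{enumerate}
\item[(i)] If $D(p_\theta\|p_\gamma)$ has a unique and regular minimum on $\Gamma_{1-i}\times\Gamma_i$, then $\kappa_i=\frac12$.
\item[(ii)] If $\Gamma_0=\{0\}$ and $D(p_0\|p_\gamma)$ has a regular minimum of dimension $k$ on $\Gamma_1$, then $\kappa_1=\frac12+\frac k4$.
\item[(iii)] Suppose that $\Gamma_0=\{0\}$, that $D(p_\theta\|p_0)$ has a regular minimum of dimension $k$ on $\Gamma_1$, and that on its set of minimizers $\Phi^{-1}(\epsilon)\sqrt{V(p_\theta\|p_0)}$ has a regular minimum of dimension $l$. Then $\kappa_0=\frac12-\frac{k+l}4$.
\end{enumerate}
In particular, $\kappa_0=\kappa_1=\frac12$ if $\calX$ is finite, the null is simple, and the alternatives form a compact convex subset of the open simplex.
\end{corollary}
The proof is in Appendix~\ref{app:cor}.

\begin{example}
Test $\mathcal N(0,I)$ against $\{\mathcal N(\gamma,I):|\gamma|=1\}$ in $\bbR^m$. Here $k=l=m-1$, and the optimal errors satisfy
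\[
-\log\err_0=\frac n2+\sqrt n\,\Phi^{-1}(\epsilon)+\frac{2-m}2\log n+O(1),\qquad
-\log\err_1=\frac n2-\sqrt n\,\qu[\,|W|\,]+\frac{m+1}4\log n+O(1).
\]
Since $-\qu[\,|W|\,]<\Phi^{-1}(\epsilon)$, the second line of~\eqref{eq:PLT} does not extend to this set.
\end{example}

\begin{example}
On an alphabet of size $d$, test $p_0$ against $\{p:D(p_0\|p)=r\}$, where $r>0$. This set is a compact smooth hypersurface of dimension $d-2$ in the open simplex, so $\kappa_1=d/4$.
\end{example}

\subsection{Proof of the Achievability Part of Theorem~\ref{thm:third}}
Take $i=1$. We construct a test for each prior, combine these tests by the minimax theorem, and then remove the randomization.

Fix a prior $\pi$ on $\Gamma_1$. In each cube $Q$ meeting $\Gamma_0$, choose $\theta_Q\in Q\cap\Gamma_0$ such that
\begin{equation}\label{eq:rep}
s_Q:=\qu[F_{\theta_Q,\pi}(W)]\ge\sup_{\theta\in Q\cap\Gamma_0}\qu[F_{\theta,\pi}(W)]-1.
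\end{equation}
For $\theta\in Q\cap\Gamma_0$ we have $|\theta-\theta_Q|\le\sqrt{m/n}$, and so $nD(p_\theta\|p_{\theta_Q})\le C$. Hence there is a constant $b\ge1$ such that
\begin{equation}\label{eq:shift}
F_{\theta_Q,\pi}(U_{\theta_Q})=F_{\theta,\pi}(U_\theta)-a_{\theta,\theta_Q}(U_\theta)\le F_{\theta,\pi}(U_\theta)+b(1+|U_\theta|^2).
\end{equation}
Let $K$ be given by Lemma~\ref{lem:quant} for this $b$, and put
\[
A_\pi:=\bigcup_Q\big\{F_{\theta_Q,\pi}(U_{\theta_Q})\le s_Q+K+1\big\}.
\]
By~\eqref{eq:qa},~\eqref{eq:rep}, and~\eqref{eq:shift}, $P_\theta(A_\pi)\ge1-\epsilon+2n^{-1/2}$ for all $\theta\in\Gamma_0$. Changing measure to $P_{\theta_Q}$ in each term and using~\eqref{eq:qc}, we get
\[
P_\pi(A_\pi)\le Cn^{-1/2}\sum_Qe^{s_Q}\le C\beta_{1,n}.
\]

Let $\mathcal T$ be the set of $[0,1]$-valued functions $\phi$ of $\sum_{j\le n}T(X_j)$ such that $\bbE_\theta[\phi]\ge1-\epsilon+2n^{-1/2}$ for all $\theta\in\Gamma_0$. This set contains every $\one_{A_\pi}$. It is convex and weak$^*$ compact in $L^\infty$, and each map $\phi\mapsto\bbE_\gamma[\phi]$ is weak$^*$ continuous. The minimax theorem~\cite{Sion}, applied to $\mathcal T$ and the finitely supported priors, yields $\phi\in\mathcal T$ with $\sup_{\gamma\in\Gamma_1}\bbE_\gamma[\phi]\le C\beta_{1,n}$.

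To obtain a deterministic test we use von Neumann's device. Fix $E\subset\calX$ whose probability is strictly between $0$ and $1$. By compactness, this probability is bounded away from $0$ and $1$ on $\Gamma_0\cup\Gamma_1$. Split the sample into consecutive pairs, and call a pair discordant if exactly one member is in $E$. Condition on the unordered pairs and on the unpaired observation, if any; these determine $\phi$. Under every $P_\gamma$, the orders within the discordant pairs are then independent fair bits.

Let $N:=\lceil\log_2n\rceil$. With probability at least $1-1/n$ there are at least $N$ discordant pairs, and the first $N$ give a uniform $J\in\{1,\ldots,2^N\}$. Let $A$ be the event that these pairs exist and $J\le2^N\phi$. Then
\[
\bbE_\gamma[\phi]-2/n\le P_\gamma(A)\le\bbE_\gamma[\phi]\qquad(\gamma\in\Gamma_0\cup\Gamma_1).
\]
Therefore $A$ is feasible, and $B_{1,n}(\epsilon)\le C\beta_{1,n}$.

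\subsection{Proof of the Converse Part of Theorem~\ref{thm:third}}
Take $i=1$, fix a prior $\pi$, and choose $\theta_Q$ and $s_Q$ as in~\eqref{eq:rep}. On the convex hull of $\Gamma_0$ we have $|\nabla\Lambda(\theta)-\nabla\Lambda(\theta')|\ge c|\theta-\theta'|$. Hence every unit ball contains at most $C$ of the points $\sqrt n\,\nabla\Lambda(\theta_Q)$. Since $|U_\theta|\ge c\,|n^{-1/2}\sum_jT(X_j)-\sqrt n\,\nabla\Lambda(\theta)|$, it follows that for every sample,
\begin{equation}\label{eq:overlap}
\sum_Qe^{-|U_{\theta_Q}|^2}\le C.
\end{equation}
Suppose that $P_\theta(A)>1-\epsilon-n^{-1/2}$ for all $\theta\in\Gamma_0$. By~\eqref{eq:qb} with $b=1$, the event
\[
A\cap\big\{F_{\theta_Q,\pi}(U_{\theta_Q})-|U_{\theta_Q}|^2>s_Q-K\big\}
\]
has $P_{\theta_Q}$-probability at least $n^{-1/2}$. Integrating~\eqref{eq:overlap} over $A$ against $P_\pi$ and changing measure in each term, we obtain
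\[
CP_\pi(A)\ge\sum_Q\bbE_{\theta_Q}\Big[\one_A\exp\big(F_{\theta_Q,\pi}(U_{\theta_Q})-|U_{\theta_Q}|^2\big)\Big]\ge n^{-1/2}\sum_Qe^{s_Q-K}\ge e^{-K-1}\beta_{1,n}(\pi).
\]
As $\sup_{\gamma\in\Gamma_1}P_\gamma(A)\ge P_\pi(A)$ and $\pi$ is arbitrary, this proves the lower bound in~\eqref{eq:main}.

\subsection{Proof of Theorem~\ref{thm:prior}}
There is only one prior on $\Gamma_0$, and $a_{\theta,0}(W)$ is Gaussian with mean $-nD(p_\theta\|p_0)$ and variance $nV(p_\theta\|p_0)$. This gives~\eqref{eq:b0}. For~\eqref{eq:b1} we need two lemmas. The first shows that no alternative dominates the mixture $P_{\pi_n}$ on average.

\begin{lemma}\label{lem:mid}
For every $\gamma\in\Gamma_1$, \ $\int e^{a_\gamma(w)-F_n(w)}\rho(w)\dd w\le4^m$.
\end{lemma}
\begin{IEEEproof}
Put $\Delta:=\Psi-a_\gamma\ge0$ and $I:=\int e^{-\Delta}\rho>0$. For $w,y\in\bbR^m$, let $z:=(w+y)/2$. The affine function $a_{\hat\gamma(z)}-a_\gamma$ equals $\Delta(z)$ at $z$ and is at most $\Delta(y)$ at $y$. It is therefore at least $2\Delta(z)-\Delta(y)$ at $w$. Changing the variable from $z$ to $y$,
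\[
e^{F_n(w)-a_\gamma(w)}=\int e^{(a_{\hat\gamma(z)}-a_\gamma)(w)}\rho(z)\dd z\ge2^{-m}\int e^{2\Delta(z)-\Delta(y)}\rho(z)\dd y.
\]
By the Cauchy--Schwarz inequality,
\[
I^2\le\int e^{2\Delta(z)-\Delta(y)}\rho(z)\dd y\cdot\int e^{-2\Delta(z)-\Delta(y)}\frac{\rho(y)^2}{\rho(z)}\dd y.
\]
Hence $e^{a_\gamma(w)-F_n(w)}$ is at most $2^mI^{-2}$ times the last integral. Multiply by $\rho(w)$, use the log-concavity bound $\rho(w)\rho(y)\le\rho(z)^2$, and integrate over $w$. Since $\mathrm dw=2^m\mathrm dz$ for fixed $y$,
\[
\int e^{a_\gamma-F_n}\rho\le\frac{4^m}{I^2}\int e^{-\Delta(y)}\rho(y)\dd y\int e^{-2\Delta(z)}\rho(z)\dd z\le4^m.
\]
\end{IEEEproof}

The second lemma supplies the factor $n^{-1/2}$.
\begin{lemma}\label{lem:trans}
Let $H$ be $F_n$ or $\Psi$. For all $\gamma\in\Gamma_1$ and $s\in\bbR$,
\[
P_\gamma\big(H(U_0)\le s\big)\le Cn^{-1/2}e^s\int e^{a_\gamma-H}\rho.
\]
\end{lemma}
\begin{IEEEproof}
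Let $R:=\max_{\Gamma_1}|\gamma|$. The functions $a_\gamma$, $\Psi$, and $F_n$ are $R\sqrt n$-Lipschitz. In particular $a_{\hat\gamma(y)}(w)\ge\Psi(w)-2R$ when $|y-w|\le n^{-1/2}$. Restricting the integral that defines $F_n$ to these $y$ gives
\begin{equation}\label{eq:gap}
0\le\Psi(w)-H(w)\le\tfrac m2\log n+|w|+C.
\end{equation}

Put $v:=\nabla\Lambda(\gamma)$ and $h:=e^{a_\gamma-H}$, and let $u\in[0,1]$. For $\gamma'\in\Gamma_1$ and $\ell:=a_{\gamma'}-a_\gamma$, the convexity of $\Lambda$ gives
\[
\ell(w+uv)\le\ell(w)+u\sqrt n\big(\Lambda(\gamma')-\Lambda(\gamma)\big)=\Big(1-\frac u{\sqrt n}\Big)\ell(w)+u\langle\gamma'-\gamma,w\rangle.
\]
If $H=\Psi$, maximize over $\gamma'$. If $H=F_n$, exponentiate, integrate against $\pi_n$, and apply Jensen's inequality. In both cases,
\[
(H-a_\gamma)(w+uv)\le\Big(1-\frac u{\sqrt n}\Big)(H-a_\gamma)(w)+2R|w|.
\]
Since $a_\gamma-H\le\Psi-H$, it follows from~\eqref{eq:gap} that
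\begin{equation}\label{eq:h}
h(w)\le Ce^{(2R+1)|w|}\,h(w+uv).
\end{equation}

Let $f(w):=e^{a_\gamma(w)}\one\{H(w)\le s+R\}$ and fix $z\in\bbR^m$. If $f(z-uv)>0$, then by~\eqref{eq:h} and the boundedness of $v$,
\[
e^{a_\gamma(z-uv)}\le e^{s+R}h(z-uv)\le Ce^{s+(2R+1)|z|}h(z).
\]
Moreover, $a_\gamma(z-uv)$ decreases linearly in $u$, at rate $\sqrt n\langle\gamma,v\rangle\ge\sqrt n\,\Lambda(\gamma)\ge\sqrt n\,D_1$. Therefore
\[
\int_0^1f(z-uv)\dd u\le Cn^{-1/2}e^{s+(2R+1)|z|}h(z).
\]
Finally, apply Lemma~\ref{lem:local} with $\lambda=2R+2$ and $\bar f=e^Rf$, substitute $w=z-uv$, and average over $u$:
\begin{align*}
P_\gamma(H(U_0)\le s)&=\bbE_0\big[e^{a_\gamma(U_0)}\one\{H(U_0)\le s\}\big]\le C\int f(w)e^{-\lambda|w|}\dd w\\
&\le C\int\Big(\int_0^1f(z-uv)\dd u\Big)e^{-\lambda|z|}\dd z\le Cn^{-1/2}e^s\int h(z)e^{-|z|}\dd z.
\end{align*}
\end{IEEEproof}

Now let $s:=\qu[F_n(W)]$ and $A:=\{F_n(U_0)\le s+K\}$. By~\eqref{eq:qa}, $P_0(A)>1-\epsilon$. By Lemmas~\ref{lem:mid} and~\ref{lem:trans}, $P_\gamma(A)\le Cn^{-1/2}e^s$ for every $\gamma\in\Gamma_1$. Together with Theorem~\ref{thm:third}, this gives
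\[
n^{-1/2}e^s=\beta_{1,n}(\pi_n)\le\beta_{1,n}\le CB_{1,n}(\epsilon)\le Cn^{-1/2}e^s,
\]
which is~\eqref{eq:b1}.

\appendix
\renewcommand{\thesubsection}{\Alph{subsection}}
We use three classical inequalities, in which $C_m$ depends only on $m$.
\begin{itemize}
\item \emph{Esseen's inequality}~\cite{Esseen}. If a random vector $S$ has characteristic function $\varphi$ and $0<r\le1$, then $\sup_x\bbP(|S-x|\le1)\le C_mr^{-m}\int_{|u|\le r}|\varphi(u)|\dd u$.
\item \emph{The Berry--Esseen theorem for convex sets}~\cite{Bentkus}. If $Y_1,\ldots,Y_n$ are i.i.d.\ with mean zero and identity covariance, then $|\bbP(n^{-1/2}\sum_jY_j\in E)-\bbP(W\in E)|\le C_m\bbE[|Y_1|^3]/\sqrt n$ for every convex Borel set $E$.
\item \emph{The Gaussian isoperimetric inequality}~\cite{Borell}. If $F$ is $\sigma$-Lipschitz and $u\ge0$, then $\bbP(F(W)\le y+u)\ge\Phi\big(\Phi^{-1}(\bbP(F(W)\le y))+u/\sigma\big)$.
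\end{itemize}

\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}
Let $Y_j:=\Sigma_\theta^{-1/2}(T(X_j)-\nabla\Lambda(\theta))$. Given $w\ne0$, put $t:=\lambda w/(|w|\sqrt n)$ and $\theta':=\theta+\Sigma_\theta^{-1/2}t$. Since $n\log\bbE_\theta[e^{\langle t,Y_1\rangle}]\le C$, a change of measure gives
\[
P_\theta\big(|U_\theta-w|\le n^{-1/2}\big)\le Ce^{-\lambda|w|}\,P_{\theta'}\Big(\Big|\sum_jY_j-\sqrt n\,w\Big|\le1\Big).
\]
Under $P_{\theta'}$, the covariance of $Y_1$ is at least $I/2$ and its third moment is bounded. The modulus of its characteristic function is therefore at most $e^{-|u|^2/8}$ for $|u|\le c$. By Esseen's inequality, the last probability is at most $Cn^{-m/2}$.

Now $f(U_\theta)$ is at most the average of $\bar f$ over the ball of radius $n^{-1/2}$ around $U_\theta$. Hence
\[
\bbE_\theta[f(U_\theta)]\le Cn^{m/2}\int\bar f(w)\,P_\theta\big(|U_\theta-w|\le n^{-1/2}\big)\dd w\le C\int\bar f(w)e^{-\lambda|w|}\dd w.
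\]

\subsection{Proof of Lemma~\ref{lem:quant}}\label{app:quant}
The slopes of the affine functions $a_{\theta,\gamma}$ that make up $F$ have norms between $c\sqrt n$ and $C\sqrt n$. Thus $F$ is convex and $C\sqrt n$-Lipschitz. Let $e_1,\ldots,e_m$ be the standard basis. Each of these affine functions increases at rate at least $c\sqrt n$ in one of the directions $\pm e_j$. For both admissible forms it follows that
\begin{equation}\label{eq:steep}
\sum_{j,\pm}e^{F(w\pm te_j)}\ge e^{F(w)+ct\sqrt n}\qquad(t>0).
\end{equation}

The convex set $\{F\le s\}$ has Gaussian measure at least $1-\epsilon$. Its intersection with a ball of radius $C$ about the origin thus has volume at least $c$, and so contains a ball of radius at least $c$. Let $w_0$ be the center of that ball. By~\eqref{eq:steep}, there is a constant $\eta>0$ such that
\begin{equation}\label{eq:deep}
|w_0|\le C,\qquad F(w_0)\le y-\eta\sqrt n\quad\text{whenever }|y-s|\le\log n.
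\end{equation}

We claim that for these $y$,
\begin{equation}\label{eq:shell}
\bbP\big(|F(U)-y|\le b(1+|U|^2)\big)\le C_b\,n^{-1/2}.
\end{equation}
Use Lemma~\ref{lem:local} with $\lambda=1$, or the Gaussian density if $U=W$, and pass to polar coordinates $w=w_0+t\omega$. It then suffices to show that for each unit vector $\omega$ and a constant $b'$ depending on $b$,
\[
\int_0^\infty\one\big\{|F(w_0+t\omega)-y|\le b'(1+t^2)\big\}\,t^{m-1}e^{-t}\dd t\le C_b\,n^{-1/2}.
\]
Let $t_0:=\sup\{t:F(w_0+t\omega)\le y\}\in(0,\infty]$. By convexity and~\eqref{eq:deep},
\[
|F(w_0+t\omega)-y|\ge\eta\sqrt n\,|t/t_0-1|,
\]
with $t/\infty=0$. The indicator therefore forces $|t/t_0-1|\le b'(1+t^2)/(\eta\sqrt n)$. The range of $t$ where this bound exceeds $1/2$ begins at a multiple of $n^{1/4}$, and contributes $o(n^{-1/2})$. In the remaining range, $t_0$ is finite, $t_0/2\le t\le3t_0/2$, and $|t-t_0|\le C_bt_0(1+t_0^2)n^{-1/2}$. This range contributes at most
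\[
C_b\,t_0^m(1+t_0^2)e^{-t_0/2}n^{-1/2},
\]
which is at most a constant times $n^{-1/2}$, uniformly in $t_0$. This proves~\eqref{eq:shell}.

Let $1\le K\le\log n-1$. We have $\bbP(F(W)\le s)\ge1-\epsilon>\bbP(F(W)\le s-1)$, and the sublevel sets of $F$ are convex. The isoperimetric inequality and the Berry--Esseen theorem therefore give
\[
\bbP(F(U)\le s+K)\ge1-\epsilon+\frac{cK-C}{\sqrt n},\qquad\bbP(F(U)>s-K)\ge\epsilon+\frac{cK-C}{\sqrt n},
\]
with $c$ and $C$ independent of $K$. Subtracting~\eqref{eq:shell} at $y=s\pm K$ and choosing $K$ with $cK\ge C+C_b+2$ proves~\eqref{eq:qa} and~\eqref{eq:qb}.

For~\eqref{eq:qc}, the event $F(U)\le s-\log n$ contributes at most $e^s/n$. Cover $[s-\log n,\,s+K+1]$ by unit intervals, apply~\eqref{eq:shell} to each, and sum the resulting geometric series.

\subsection{Proof of Corollary~\ref{cor:log}}\label{app:cor}
\emph{Part (i).} Let $(\theta^*,\gamma^*)$ be the minimizer, so that $s:=\qu[a_{\theta^*,\gamma^*}(W)]=-nD_i-\sqrt n\,G_i^*$. The point mass at $\gamma^*$ gives $\beta_{i,n}\ge n^{-1/2}e^s$. With $r:=|\theta-\theta^*|+|\gamma-\gamma^*|$, regularity gives
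\[
a_{\theta,\gamma}(w)-a_{\theta^*,\gamma^*}(w)\le C\sqrt n\,r|w|-cnr^2\le b|w|^2-\tfrac c2n|\theta-\theta^*|^2
\]
for a constant $b$. By~\eqref{eq:qa} with $U=W$, every prior satisfies $\qu[F_{\theta,\pi}(W)]\le s+K-\frac c2n|\theta-\theta^*|^2$. Summing over the cubes gives $\beta_{i,n}\le Cn^{-1/2}e^s$.

For the last assertion of the corollary, note that $D(p_0\|p)$ and $D(p\|p_0)$ are strongly convex in the probability vector $p$. On a compact convex set each therefore has a unique minimizer, with quadratic growth around it. The natural parameter is a Lipschitz function of $p$ on that set, so Part (i) applies to both errors.

\emph{Part (ii).} Assume~\eqref{eq:norm}, and let $\calM$ be the set of minimizers of $\Lambda$ on $\Gamma_1$. The function
\[
F(w):=\max_{\gamma\in\calM}a_\gamma(w)=-nD_1+\sqrt n\max_{\gamma\in\calM}\langle\gamma,w\rangle
\]
is admissible. Since $Z_0(\gamma)$ can be realized as $\langle\gamma,W\rangle$, we have $s:=\qu[F(W)]=-nD_1-\sqrt n\,G_1^*$.

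For the lower bound on $\beta_{1,n}$, let $\pi$ be the normalized volume on $\calM$. If $\gamma'$ maximizes $\langle\cdot,w\rangle$ on $\calM$, then $w$ is normal to $\calM$ at $\gamma'$. Hence $\langle\gamma-\gamma',w\rangle\ge-C|w||\gamma-\gamma'|^2$ for $\gamma\in\calM$. Integrating over $|\gamma-\gamma'|\le n^{-1/4}$ gives
\[
F_{0,\pi}(w)\ge F(w)-\tfrac k4\log n-C(1+|w|).
\]
By~\eqref{eq:qb} with $U=W$, it follows that $\beta_{1,n}\ge\beta_{1,n}(\pi)\ge cn^{-1/2-k/4}e^s$.

For the upper bound, let $\gamma\in\Gamma_1$, let $\gamma'$ be a nearest point of $\calM$, and put $r:=|\gamma-\gamma'|$. For a constant $b$,
\begin{equation}\label{eq:near}
a_\gamma(w)-a_{\gamma'}(w)\le\sqrt n\,r|w|-cnr^2\le b|w|^2.
\end{equation}
Thus $\Psi(w)\le F(w)+b|w|^2$, and~\eqref{eq:qa} shows that $P_0(\Psi(U_0)\le s+K)>1-\epsilon$. By Lemma~\ref{lem:trans} and Theorem~\ref{thm:third}, it remains to prove that $\int e^{a_\gamma-\Psi}\rho\le Cn^{-k/4}$.

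This is trivial if $k=0$. Otherwise let $w_\parallel$ be the projection of $w$ onto the tangent space of $\calM$ at $\gamma'$. For each small tangent vector $v$, the manifold has a point within $C|v|^2$ of $\gamma'+v$. Taking $v$ to be a small fixed multiple of $w_\parallel/|w|$ gives $\Psi(w)-a_{\gamma'}(w)\ge c\sqrt n\,|w_\parallel|^2/|w|$. By~\eqref{eq:near}, on the shell $j-1\le|w|<j$,
\[
e^{a_\gamma(w)-\Psi(w)}\le\min\big\{1,\ \exp\big(bj^2-c\sqrt n\,|w_\parallel|^2/j\big)\big\}.
\]
The integral of the right side over $w_\parallel\in\bbR^k$ is at most $C(j^3/\sqrt n)^{k/2}$. Hence
\[
\int e^{a_\gamma-\Psi}\rho\le Cn^{-k/4}\sum_{j\ge1}j^{3k/2+m-k}e^{-j}\le Cn^{-k/4}.
\]

\emph{Part (iii).} Put $f(\theta):=\Phi^{-1}(\epsilon)\sqrt{V(p_\theta\|p_0)}$, which is smooth near $\Gamma_1$. Let $\calM$ be the set of minimizers of $D(p_\theta\|p_0)$, and let $\calM'\subset\calM$ be the set of minimizers of $f$ on $\calM$. Then $f=G_0^*$ on $\calM'$. Define
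\[
J(\theta):=n\big(D(p_\theta\|p_0)-D_0\big)+\sqrt n\big(f(\theta)-G_0^*\big).
\]
By~\eqref{eq:b0}, we must show that $\sum_Q\sup_{Q\cap\Gamma_1}e^{-J}\asymp n^{(k+l)/4}$.

The restriction of $f$ to $\calM$ is $C^2$ and is stationary on $\calM'$. Hence $J\le C$ on the part of $\calM$ within $n^{-1/4}$ of $\calM'$. This part has $k$-dimensional volume at least $cn^{(l-k)/4}$, while each cube contains volume at most $Cn^{-k/2}$. It therefore meets at least $cn^{(k+l)/4}$ cubes, which proves the lower bound.

For the upper bound, let $\theta'$ be a point of $\calM$ nearest to $\theta\in\Gamma_1$, and put
\[
t(\theta):=\max\big\{n^{1/2}|\theta-\theta'|,\ n^{1/4}\dist(\theta',\calM')\big\}.
\]
The two growth conditions and the Lipschitz continuity of $f$ give $J(\theta)\ge c\,t(\theta)^2-C$. We can cover $\calM'$ by $Cn^{l/4}$ balls of radius $n^{-1/4}$. For an integer $j\ge1$, the part of $\calM$ within $jn^{-1/4}$ of one such ball is covered by $Cj^kn^{k/4}$ balls of radius $n^{-1/2}$. Hence at most $Cj^{k+m}n^{(k+l)/4}$ cubes contain a point with $t(\theta)\le j$. Summing these counts against $e^{C-c(j-1)^2}$ proves the upper bound.

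\end{document}
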